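\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[utf8]{inputenc}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{cor}{Corollary}[section]

\def\E{{\rm E}}
\def\P{{\rm P}}
\def\re{{\rm e}}
\def\rd{{\rm d}}
\def\eps{\varepsilon}
\def\Rt{\tilde{R}}
\def\Gt{\tilde{G}}

\numberwithin{equation}{section}

\begin{document} \parskip=5pt plus1pt minus1pt \parindent=0pt
\title{The equalizing vaccination strategy is optimal for Reed--Frost household epidemics}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the allocation of a limited supply of vaccine in a community of households. The equalizing strategy gives each dose to a household with the most unvaccinated members. Ball, Mollison and Scalia-Tomba conjectured in 1997 that it minimises the threshold parameter $R_\ast$. This amounts to convexity of $n\mu_n$, where $\mu_n$ is the mean size of an outbreak in a household of size $n$. We prove the conjecture for the Reed--Frost model, for every household size and every infection probability $p$. Equivalently, the expected sum of the squared component sizes of the random graph $G(n,p)$ is convex in $n$. The optimal allocation of an all-or-nothing vaccine follows. The proof compares households of different sizes at a fixed total contact rate, and then uses log-convexity to return to a fixed pairwise rate.
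\end{abstract}

\section{Introduction}

Households amplify an epidemic, because one infection from outside may lead to several cases, each of whom can carry the disease to further households. The effect of a vaccination programme therefore depends on how the doses are shared between households, as well as on their number. One may vaccinate whole households, choose individuals at random, or try to leave the same number of susceptibles in every household.

Vaccination in household models was studied by Becker and Dietz \cite{BD95} for highly infectious diseases, and by Ball {\it et al.}\ \cite{BMST}, who called the last of these schemes the {\it equalizing strategy} and conjectured that it is optimal. Let $\mu_n$ be the mean size of an outbreak started by one member of an otherwise susceptible household of size $n$. The conjecture is equivalent to convexity of the sequence $n\mu_n$. The allocation problem was formulated as a linear programme by Becker and Starczak \cite{BS97}, and extended to imperfect vaccines by Ball and Lyne \cite{BL02} and to networks of households by Ball and Sirl \cite{BS18}. Convexity is clear for highly infectious diseases, where $\mu_n=n$, and it can be checked by direct calculation for small $n$. Beyond this, the published support that we know of is numerical. Keeling and Ross \cite{KR15} discuss the conjecture and show that equalizing can fail once its assumptions are changed, for example under frequency-dependent transmission.

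In this paper we prove the conjecture for the Reed--Frost model, which is the model with independent contacts in \cite{BMST} and corresponds to a constant infectious period. There is no restriction on the household size or on the infection probability (Theorem \ref{thm:convex}). We deduce the optimal allocations of both perfect and all-or-nothing vaccines (Corollary \ref{cor:vacc}). The same question can be asked for a general infectious period distribution, and we make no claim about that case.

The difficulty can be seen by adding two individuals to a household. The second difference of $n\mu_n$ is the expected number of ordered pairs that need both newcomers in order to be connected, minus the expected number of previously unconnected pairs for which either newcomer suffices. For a given contact graph this difference can be negative. The negative term comes from pairs of distinct clusters, so we must control the chance that a household splits into two sizeable clusters, uniformly in all parameters.

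We do this by a comparison resembling that of Ball {\it et al.}\ \cite{BBN25}, who do not consider vaccination. They compare households of different sizes while holding fixed the total number of contacts an individual makes, rather than the pairwise contact rate. Their tools are a coupling of susceptibility sets and the log-convexity of a generating function. We likewise couple households of different sizes at a fixed total contact rate, and we use log-convexity to transfer the comparison to a fixed pairwise rate (Theorem \ref{thm:split}). The coupling is built on the classical link between connected graphs and parking functions, see Kreweras \cite{K80} and Spencer \cite{S97}. A composition identity for generating functions then reduces the conjecture to an inequality between elementary functions of one variable.

Section \ref{sec:main} describes the model and states the results, and Section \ref{sec:illus} gives a small numerical example. The comparison of households is proved in Section \ref{sec:compare} and the conjecture in Section \ref{sec:proof}. Section \ref{sec:disc} discusses the scope of the method. Three elementary estimates are deferred to Appendices \ref{app:sums}--\ref{app:table}.

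\section{Model and main results}\label{sec:main}

\subsection{The Reed--Frost household model}

A population of $N$ individuals is divided into households of sizes $n_1,n_2,\dots$. An infective contacts each other member of their household independently with probability $p$, which does not depend on the household size. They also make global contacts, on average $\mu_G>0$ of them, with individuals chosen uniformly from the population. A contacted susceptible becomes infective, and nobody is infected twice.

An outbreak started by one of $n$ susceptible housemates has the same distribution as the component of a given vertex in the random graph $G(n,p)$. Let $\mu_n$ be its mean size, including the initial case, and put
\[
f(n)=n\mu_n, \qquad d_n=f(n+1)-2f(n)+f(n-1) \qquad (n=1,2,\dots),
\]
with $f(0)=0$. Thus $f(n)$ is the expected sum of the squared component sizes of $G(n,p)$. Also $f(n)=n+n(n-1)\pi_n$ for $n\ge2$, where $\pi_n\ge p$ is the probability that two given vertices are in the same component.

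\subsection{Vaccination strategies}

Suppose that $v_l$ members of household $l$ are vaccinated. Each dose independently gives complete immunity with probability $\theta\in(0,1]$, and otherwise has no effect. The vaccine is perfect if $\theta=1$. The threshold parameter after vaccination is (see \cite{BMST,BL02})
\begin{equation}\label{eq:Rstar}
R_\ast(v)=\frac{\mu_G}{N}\sum_l \E\left[f(n_l-\xi_{v_l})\right], \qquad \text{where } \xi_v\sim{\rm Bin}(v,\theta).
\end{equation}
An allocation is {\it optimal} if it minimises $R_\ast(v)$ among the allocations that use the same number of doses. It is {\it equalizing} if it can be obtained by giving the doses one at a time, each to a household with the largest number of unvaccinated members.

\subsection{Main results}

\begin{theorem}\label{thm:convex}
For every $p\in(0,1]$ and every $n\ge1$,
\[
d_n\ge \frac{\pi_{n+1}}{40}\ge\frac{p}{40}.
\]
In particular, $n\mu_n$ is strictly convex in $n$.
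\end{theorem}

We have not tried to optimise the constant. To state the consequence for vaccination, define the gain from one further dose in a household of size $n$ that has already received $v$ doses by
\[
g(n,v)=\theta\,\E\left[f(n-\xi_v)-f(n-\xi_v-1)\right] \qquad (v=0,1,\dots,n-1).
\]

\begin{cor}\label{cor:vacc}
Let $p\in(0,1]$, and let the household sizes and the number of doses be arbitrary.
\begin{itemize}
\item[(a)] For a perfect vaccine, an allocation is optimal if and only if it is equalizing.
\item[(b)] For any $\theta\in(0,1]$, an allocation is optimal if and only if it can be obtained by giving the doses one at a time, each to a household with the largest current gain. In an optimal allocation, the numbers of doses given to two households of the same size differ by at most one.
\end{itemize}
\end{cor}

The probabilistic input to Theorem \ref{thm:convex} is a bound on the chance of a split, for which we need some notation. Let $p\in(0,1)$ and write $1-p=\re^{-\eps}$, so that $\eps$ is the pairwise contact rate. Let $P_k$ be the probability that $G(k,p)$ is connected. Whenever $n=i+j$ with $i,j\ge1$, we put
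\begin{equation}\label{eq:notation}
a=\eps i,\quad b=\eps j,\quad c=\eps n,\quad \sigma=\frac jn,\quad t=\frac{ij}{n},\quad \beta_{n,j}=\binom nj\frac{i^i j^j}{n^n}.
\end{equation}
We call $c$ the total contact rate. Finally, let
\[
m(x)=\frac{x}{\re^x-1}\qquad\text{and}\qquad s(x)=\frac{\sinh(x/2)}{x/2}.
\]

\begin{theorem}\label{thm:split}
For all $i,j\ge1$ and $p\in(0,1)$,
\[
\binom nj\frac{(1-p)^{ij}P_iP_j}{P_n}\le\frac{\beta_{n,j}}{\eps t^2}\,s(c)^{-2t}\,\gamma_{n,j}^{\,1-m(c)},
\]
where
\[
\gamma_{n,j}=\left(\frac{i+1}{n+1}\right)^{i/n}\left(\frac{j+1}{n+1}\right)^{j/n}<1.
\]
\end{theorem}

By Cayley's formula, the ratio of the two sides tends to one as $p\to0$ with $i$ and $j$ fixed.

\section{Numerical illustration}\label{sec:illus}

Table \ref{tab:half} gives the first few values of $f(n)$ and $d_n$ when $p=\frac12$. Suppose that all households have size $4$ and that half of the population receives a perfect vaccine. By \eqref{eq:Rstar}, vaccinating whole households gives $R_\ast=\frac{13}{8}\mu_G$, whereas the equalizing strategy gives $R_\ast=\frac34\mu_G$. Note that $d_n$ is not monotone in $n$.

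The last two rows of the table concern two power series defined in Section \ref{sec:gf}. Lemma \ref{lem:gf} expresses $d_n$ as a positive combination of the differences between these rows. For example,
\[
d_3=\tfrac{2}{64}\left[(54-2)+2\cdot10+4\cdot2\right]=2.5 .
\]
We prove Theorem \ref{thm:convex} by showing that the first of these rows always exceeds the second.

\begin{table}[ht]
\begin{center}
\begin{tabular}{|l|c|c|c|c|c|}
\hline
$n$ & 1 & 2 & 3 & 4 & 5\\
\hline
$f(n)$ & 1 & 3 & 6.75 & 13 & 22.070\\
$d_n$ & 1 & 1.75 & 2.5 & 2.820 & 2.567\\
\hline
coefficient of $z^n$ in $2uU^2$ & 2 & 10 & 54 & 356 & 3114.7\\
coefficient of $z^n$ in $\Rt W^2$ & 0 & 0 & 2 & 40 & 642\\
\hline
\end{tabular}
\end{center}
\caption{The Reed--Frost model with $p=\frac12$.}
\label{tab:half}
\end{table}

\section{Comparison of households of different sizes}\label{sec:compare}

\subsection{Introduction}

This section contains the proof of Theorem \ref{thm:split}. In Section \ref{sec:embed} we express $P_k$ through the moment generating function of a random variable $M_k$, with all of the $M_k$ defined on one probability space. In Section \ref{sec:grow} we compare successive household sizes at a fixed total contact rate. Log-convexity completes the proof in Section \ref{sec:splitproof}.

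\subsection{Embedding}\label{sec:embed}

Let $\eta_1,\eta_2,\dots$ be independent and uniform on the circle $\mathbb R/\mathbb Z$, and let $\{x\}\in[0,1)$ denote the fractional part of $x$. Define
\[
S_k(\tau)=\sum_{l=1}^k\left(\tfrac12-\{\eta_l-\tau\}\right),\qquad M_k=\max_\tau S_k(\tau),\qquad \Phi_k(x)=\E\left[\re^{xM_k}\right].
\]
Up to scaling, $M_k$ is a statistic of Watson, whose limit law was found by Darling \cite{D83} and is that of the Brownian excursion area; see Janson \cite{J07}, Section 3. The next lemma is a form of the known relation between connected graphs and parking functions \cite{K80,S97}. Its proof combines the thresholds of Sellke \cite{Sellke83} with Pollak's circular argument (see \cite{R69}).

\begin{lem}\label{lem:embed}
For $k\ge1$, $\;P_k=k^{k-2}\eps^{k-1}\re^{-\eps k^2/2}\,\Phi_k(\eps k)$.
\end{lem}

\begin{proof}
The case $k=1$ holds since $M_1=\frac12$, so let $k\ge2$. Explore the susceptibility set of a given individual, which here is just their component, one member at a time. Another individual has no edge to any of $l$ given members with probability $\re^{-\eps l}$. We may therefore give the other $k-1$ individuals independent ${\rm Exp}(1)$ thresholds, and add an individual to the set once $\eps$ times the number of explored members reaches their threshold. Everybody is added if and only if the $l$th smallest threshold is at most $\eps l$ for each $l$. Dividing the thresholds by $\eps k$ gives
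\begin{equation}\label{eq:Pk}
P_k=(\eps k)^{k-1}\int_{\mathcal P_k}\re^{-\eps k\sum_l y_l}\,\rd y,
\end{equation}
where $\mathcal P_k$ is the set of $y\in[0,1]^{k-1}$ whose order statistics satisfy $y_{(l)}\le l/k$ for all $l$.

The function $S_k$ increases with slope $k$, except that it falls by one immediately after each $\eta_l$. Its maximum is thus attained at one of $\eta_1,\dots,\eta_k$, almost surely at only one. Put $y_l=\{\eta_{l+1}-\eta_1\}$ for $l=1,\dots,k-1$. Then $S_k(\eta_1)=k/2-\sum_ly_l$ and
\[
S_k(\eta_1+y_{(l)})-S_k(\eta_1)=ky_{(l)}-l .
\]
So the maximum is at $\eta_1$ precisely when $y\in\mathcal P_k$. By symmetry,
\[
\Phi_k(x)=k\,\re^{xk/2}\int_{\mathcal P_k}\re^{-x\sum_ly_l}\,\rd y .
\]
Setting $x=\eps k$ and comparing with \eqref{eq:Pk} proves the lemma.
\end{proof}

\subsection{Increasing the household size}\label{sec:grow}

By Lemma \ref{lem:embed}, $\Phi_k(c)$ describes a household of size $k$ with pairwise contact rate $c/k$. We now vary $k$ with $c$ fixed.

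\begin{lem}\label{lem:grow}
For $k\ge1$ and $c>0$,
\[
\Phi_{k+1}(c)\ge s(c)\left(\frac{k+2}{k+1}\right)^{1-m(c)}\Phi_k(c).
\]
\end{lem}

\begin{proof}
Let $\tau$ maximise $S_k$ and put $\delta=\{\tau-\eta_{k+1}\}$. Then $\delta$ is uniform on $(0,1)$ and independent of $M_k$. Almost surely $S_{k+1}(\tau)=M_k+\frac12-(1-\delta)$. Since $\{x+\delta\}\le\{x\}+\delta$, we also have $S_{k+1}(\eta_{k+1})\ge M_k+\frac12-k\delta$. Hence
\[
M_{k+1}\ge M_k+\tfrac12-\min(1-\delta,k\delta).
\]
The minimum is uniform on $(0,1-\alpha)$, where $\alpha=1/(k+1)$. Therefore
\[
\frac{\Phi_{k+1}(c)}{\Phi_k(c)}\ge\re^{c/2}\,\frac{1-\re^{-c(1-\alpha)}}{c(1-\alpha)}
=\frac{s(c)}{1-\alpha}\left(1-\frac{\re^{c\alpha}-1}{\re^c-1}\right).
\]
The exponential series gives $\re^{c\alpha}-1\le c\alpha+\alpha^2(\re^c-1-c)$. With $m=m(c)\in(0,1)$, the last bracket is thus at least
\[
1-m\alpha-(1-m)\alpha^2=(1-\alpha)\left(1+(1-m)\alpha\right).
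\]
Finally, $1+(1-m)\alpha\ge(1+\alpha)^{1-m}$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:split}}\label{sec:splitproof}

Each $\Phi_k$ is log-convex with $\Phi_k(0)=1$. For $k\le n$ and $c=\eps n$, this and Lemma \ref{lem:grow} give
\[
\Phi_k(\eps k)\le\Phi_k(c)^{k/n}\le\left[\Phi_n(c)\,s(c)^{-(n-k)}\left(\frac{k+1}{n+1}\right)^{1-m(c)}\right]^{k/n}.
\]
Multiplying the cases $k=i$ and $k=j$ yields
\[
\Phi_i(a)\Phi_j(b)\le\Phi_n(c)\,s(c)^{-2t}\,\gamma_{n,j}^{\,1-m(c)}.
\]
By Lemma \ref{lem:embed}, the left-hand side in Theorem \ref{thm:split} equals
\[
\frac{\beta_{n,j}}{\eps t^2}\,\frac{\Phi_i(a)\Phi_j(b)}{\Phi_n(c)},
\]
and the theorem follows. \qed

\section{Proofs of Theorem \ref{thm:convex} and Corollary \ref{cor:vacc}}\label{sec:proof}

If $p=1$ then $f(n)=n^2$ and Theorem \ref{thm:convex} is trivial, so fix $p\in(0,1)$. Section \ref{sec:gf} reduces the theorem to a lower bound on the coefficients of a power series. Section \ref{sec:large} proves that bound when $\eps n\ge8$. Sections \ref{sec:compose} and \ref{sec:errors} prepare the remaining case, and Section \ref{sec:finish} concludes.

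\subsection{Generating functions}\label{sec:gf}

All series are formal power series in $z$. We write $Q_n$ for the coefficient of $z^n$ in a series $Q$, use $\preceq$ for coefficientwise inequality, and put $D=z\,\rd/\rd z$. Let $r=\re^\eps$ and
\[
G(z)=\sum_{n\ge0}r^{\binom n2}\frac{z^n}{n!},\qquad R(z)=\sum_{k\ge1}r^{\binom k2}P_k\frac{z^k}{(k-1)!}.
\]
Write $\Gt(z)=G(rz)$ and $\Rt(z)=R(rz)$, and define
\[
u=\Rt-R,\qquad U=1+u,\qquad W(z)=u(rz)-u(z),\qquad \Theta=2uU^2-\Rt W^2 .
\]
Thus $u_k=(r^k-1)R_k$ and $W_k=(r^k-1)u_k$. The series $R$, $\Rt$, $u$ and $W$ have no constant term, and all their other coefficients are positive.

The expected number of components of size $k$ in $G(n,p)$ is $\binom nkP_kr^{-k(n-k)}$. Summing over $k$ with weights $k$ and $k^2$ gives, respectively,
\begin{equation}\label{eq:basic}
DG=GR\qquad\text{and}\qquad\sum_{n\ge0}f(n)\,r^{\binom n2}\frac{z^n}{n!}=G\cdot DR .
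\end{equation}
Also $DG=z\Gt$ directly from the definition, so $R=z\Gt/G$. Logarithmic differentiation gives the first of the identities
\begin{equation}\label{eq:ode}
DR=RU,\qquad Du=uU+\Rt W .
\end{equation}
The second follows by subtracting the first from $D\Rt=\Rt(U+W)$.

\begin{lem}\label{lem:gf}
We have
\[
\sum_{n\ge1}d_n\,r^{\binom{n+1}2}\frac{z^n}{(n-1)!}=\Gt\,\Theta
\qquad\text{and}\qquad
\sum_{n\ge1}\pi_{n+1}\,r^{\binom{n+1}2}\frac{z^n}{(n-1)!}=\Gt\,u .
\]
\end{lem}

\begin{proof}
Let $J$ be the second series in \eqref{eq:basic}, so $J=GRU=z\Gt U$. Subtracting $DG=z\Gt$ and using $f(n)-n=n(n-1)\pi_n$ gives the second claim.

For the first, note that $D\Gt=rz\Gt(rz)=\Gt\Rt$. Let
\[
K(z)=\sum_{n\ge0}\left[f(n+1)-f(n)\right]r^{\binom{n+1}2}\frac{z^n}{n!}.
\]
Comparing coefficients shows that $zK=DJ-zJ(rz)$. By \eqref{eq:ode},
\[
K=\Gt\left[U+\Rt U+Du-\Rt(U+W)\right]=\Gt U^2 .
\]
In the same way, the first series in the lemma equals
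\[
DK-rzK(rz)=\Gt\left[\Rt U^2+2U\,Du-\Rt(U+W)^2\right]=\Gt\,\Theta. \qedhere
\]
\end{proof}

Since $\Gt$ has positive coefficients, Theorem \ref{thm:convex} follows once we show that
\begin{equation}\label{eq:goal}
\Theta_n\ge u_n/40\qquad(n=1,2,\dots).
\end{equation}

We shall use the functions
\[
e_1(x)=\frac{\re^x-1}{x},\qquad e_2(x)=\frac{2(\re^x-1-x)}{x^2},\qquad e_3(x)=e_2(x)+\tfrac2{13}e_1(x),
\]
extended to $x=0$ by continuity. They are log-convex, because $e_1(x)=\int_0^1\re^{xy}\rd y$ and $e_2(x)=\int_0^12(1-y)\re^{xy}\rd y$. In the notation \eqref{eq:notation},
\[
\frac{u_iu_j}{u_n}=\eps t^2\,\frac{e_1(a)e_1(b)}{e_1(c)}\binom nj\frac{(1-p)^{ij}P_iP_j}{P_n}.
\]
Log-convexity gives $e_1(a)e_1(b)\le e_1(c)$, so Theorem \ref{thm:split} implies that
\begin{equation}\label{eq:super}
\frac{u_iu_j}{u_n}\le\beta_{n,j}\,\frac{e_1(a)e_1(b)}{e_1(c)}\,s(c)^{-2t}\,\gamma_{n,j}^{\,1-m(c)}\le\beta_{n,j}\,s(c)^{-2t}\le\beta_{n,j}.
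\end{equation}
We show in Appendix \ref{app:sums} that, for all $n\ge1$,
\begin{equation}\label{eq:abel}
\sum_{1\le j<n/2}\frac{\beta_{n,j}}{t}\le1\qquad\text{and}\qquad\sum_{j=1}^{n-1}\beta_{n,j}\le\frac{4n}{13}.
\end{equation}
Finally, if $Q$ has nonnegative coefficients and $Q_0=0$, then
\begin{equation}\label{eq:smaller}
(\Rt Q^2)_n\le2\sum_{1\le j<n/2}Q_j\,(\Rt Q)_{n-j}.
\end{equation}
Indeed, every nonzero term $\Rt_lQ_kQ_j$ on the left has $l\ge1$, so $\min(j,k)<n/2$.

\subsection{Large total contact rates}\label{sec:large}

\begin{lem}\label{lem:large}
If $c=\eps n\ge8$, then $\Theta_n\ge0.3\,u_n$.
\end{lem}

\begin{proof}
By \eqref{eq:ode}, $(\Rt W)_i\le(i-1)u_i$. Hence \eqref{eq:smaller} and \eqref{eq:super} give
\[
\frac{(\Rt W^2)_n}{2u_n}\le\sum_{1\le j<n/2}\frac{\beta_{n,j}}{t}\,\kappa_j,\qquad\text{where }\kappa_j=t(i-1)(\re^{\sigma c}-1)s(c)^{-2t}.
\]
As $(2uU^2)_n\ge2u_n$, it is enough by \eqref{eq:abel} to show that $\kappa_j\le0.85$.

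Here $i>j$, so $t\ge2\sigma$ and $t\ge\frac23$. For fixed $i$ and $j$, and $c\ge8$,
\[
\frac{\partial\log\kappa_j}{\partial c}\le\sigma+\frac1c-t\left(\coth\frac c2-\frac2c\right)\le\frac t2+\frac{3t}{16}-\frac{3t}4<0 .
\]
We may therefore take $c=8$. Since $2\log s(8)>3.84$,
\[
\kappa_j\le8\left(1-i^{-1}\right)t^2\re^{-3.84t}e_1(8\sigma),
\]
and $t^2\re^{-3.84t}$ decreases for $t\ge\frac23$. If $n=3$, the bound is less than $0.70$. For $n\ge4$ we drop the factor $1-i^{-1}$ and consider three cases.
\begin{itemize}
\item If $j=1$, then $t\ge\frac34$ and $\sigma\le\frac14$, so $\kappa_j<0.81$.
\item If $j=2$, then $t\ge\frac65$ and $\sigma\le\frac25$, so $\kappa_j<0.85$.
\item If $j\ge3$, then $t\ge\frac{12}7$ and $\sigma\le\frac12$, so $\kappa_j<0.44$. \qedhere
\end{itemize}
\end{proof}

\subsection{A composition identity}\label{sec:compose}

For smaller $c$ we cannot afford to replace $2uU^2$ by $2u$, and \eqref{eq:super} gives no lower bounds on products. We therefore regard $\Theta$ as a binary quadratic form in $(U,W)$, and use Brahmagupta's identity to replace $(U,W)$ by a pair $(X,Y)$ that is close to $(1,0)$. Put
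\[
L=1-\frac\eps2(R+\Rt),\qquad X=LU-\frac\eps2\Rt W,\qquad Y=LW-\eps uU,
\]
and let $H=2uX^2-\Rt Y^2$. Expanding the products gives
\begin{equation}\label{eq:compose}
H=\left(L^2-\frac{\eps^2}2u\Rt\right)\Theta\qquad\text{and}\qquad XW-YU=\frac\eps2\Theta .
\end{equation}
The series $1/L$ has nonnegative coefficients, so
\begin{equation}\label{eq:invert}
\Theta=\Gamma H,\qquad\text{where }\Gamma=\sum_{k\ge0}\frac{(\eps^2u\Rt/2)^k}{L^{2k+2}}\succeq0\quad\text{and}\quad\Gamma_0=1 .
\end{equation}

Now define
\[
B=u-\eps DR,\qquad Z=\frac\eps2Du-B,\qquad V=W-\eps Du .
\]
With $x=\eps k$, their coefficients are
\[
B_k=(1-m(x))u_k,\qquad Z_k=\zeta(x)u_k,\qquad V_k=(\re^x-1-x)u_k,
\]
where
\[
\zeta(x)=\frac x2-1+m(x)=\frac x2\coth\frac x2-1=\sum_{l\ge1}\frac{2x^2}{x^2+4\pi^2l^2}.
\]
All of these coefficients are nonnegative. The last expression shows that $\zeta$ is increasing on $[0,\infty)$ and that $\zeta(x)\le x^2/12$.

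\begin{lem}\label{lem:XY}
We have $X=1-Z$ and $Y=V+\frac\eps2uW$. Moreover,
\begin{align}
uV+ZW&\preceq\eps Du-\frac\eps2\Theta,\label{eq:sumrule}\\
(\Rt Y)_i&\le(i-1)\left(1-m(\eps i)\right)u_i\qquad(i\ge1),\label{eq:absorb}\\
Y_j&\le\tfrac12(\eps j)^2e_3(\eps j)\,u_j\qquad(j\ge1).\label{eq:Ybound}
\end{align}
\end{lem}

\begin{proof}
Write $L=1-\eps R-\frac\eps2u=1-\eps\Rt+\frac\eps2u$. By \eqref{eq:ode},
\[
X=U-\eps DR-\frac\eps2Du=1-Z,\qquad Y=W-\eps Du+\frac\eps2uW=V+\frac\eps2uW .
\]
As $Y\succeq V$, the second identity in \eqref{eq:compose} gives $\frac\eps2\Theta\preceq W-ZW-V-uV$, which is \eqref{eq:sumrule}.

Next, $(1-\eps R)U=1+B$. Applying $D$ gives $(1-\eps R)Du=DB+(u-B)U$. Therefore
\begin{align*}
\Rt Y\preceq\Rt\left(Y+\frac\eps2uW\right)&=(1-\eps R)\Rt W-\eps\Rt uU\\
&=(1-\eps R)Du-uU-\eps u^2U\\
&=DB-BU-\eps u^2U\preceq DB-B,
\end{align*}
which is \eqref{eq:absorb}.

Finally, $(r^k-1)+(r^{j-k}-1)\le r^j-1$. By symmetry, \eqref{eq:super} and \eqref{eq:abel},
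\[
\frac\eps2(uW)_j\le\frac\eps4(r^j-1)\sum_{k=1}^{j-1}u_ku_{j-k}\le\frac{\eps j}{13}(r^j-1)u_j=\frac{(\eps j)^2}{13}e_1(\eps j)u_j .
\]
Adding $V_j=\frac12(\eps j)^2e_2(\eps j)u_j$ gives \eqref{eq:Ybound}.
\end{proof}

Since $X=1-Z$ and $uZ^2\succeq0$, we have
\begin{equation}\label{eq:Hlower}
H_n\ge2u_n-4(uZ)_n-(\Rt Y^2)_n .
\end{equation}

\subsection{Bounds on the negative terms}\label{sec:errors}

We bound the two negative terms in \eqref{eq:Hlower} using functions of $c=\eps n$ alone. For the first, let
\[
\Pi(c)=6+\frac{3c}2+\frac{c^2}4+\frac{c^3}{40}+\frac{c^4}{480}\qquad\text{and}\qquad T(c)=\frac{2c}{\Pi(c)}.
\]

\begin{lem}\label{lem:T}
For every $n\ge1$, $\;4(uZ)_n\le2T(c)u_n-2\eps\Theta_n/\Pi(c)$.
\end{lem}

\begin{proof}
Let $\psi(x)=6+2x+x^2/2+x^3/10+x^4/60$. For $x\ge0$, the exponential series and $\zeta(x)\le x^2/12$ give
\[
\re^x-1-x\ge\zeta(x)\psi(x)\qquad\text{and}\qquad\re^x-1\ge\psi(x)-6-x .
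\]
If $a+b=c$, it follows that
\begin{align*}
&(\re^a-1-a)+(\re^b-1-b)+\zeta(a)(\re^b-1)+\zeta(b)(\re^a-1)\\
&\qquad\ge\left[\zeta(a)+\zeta(b)\right]\left[\psi(a)+\psi(b)-6\right]-b\zeta(a)-a\zeta(b)\\
&\qquad\ge\left[\zeta(a)+\zeta(b)\right]\left[2\psi(c/2)-6-c/2\right]=\left[\zeta(a)+\zeta(b)\right]\Pi(c).
\end{align*}
The second inequality holds because $\psi$ is convex and $\zeta$ is increasing. Multiply by $u_iu_j/2$ and sum over $i+j=n$. Using \eqref{eq:sumrule}, we obtain
\[
\Pi(c)\,(uZ)_n\le(uV+ZW)_n\le c\,u_n-\frac\eps2\Theta_n . \qedhere
\]
\end{proof}

For the second term, let $h(x)=-x\log x-(1-x)\log(1-x)$ and
\begin{equation}\label{eq:w}
w(x)=\frac{e_2(c-cx)\,e_3(cx)\,e_1(cx)}{e_1(c)}\,\re^{-(1-m(c))h(x)}\qquad(0\le x\le\tfrac12).
\end{equation}
Note that $w$ is log-convex in $x$. Put $w_0=w(0)$, $w_1=w(\frac14)$, $w_2=w(\frac12)$ and
\begin{equation}\label{eq:A}
A(c)=2.073\left(1+\frac{c^2}{120}\right)^{3/2}\Big[0.14w_1+0.1025\big(\max(w_0,w_1)+\max(w_1,w_2)\big)\Big].
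\end{equation}

\begin{lem}\label{lem:A}
For every $n\ge1$, $\;(\Rt Y^2)_n\le2A(c)u_n$.
\end{lem}

\begin{proof}
We first simplify \eqref{eq:super}. The weighted arithmetic--geometric mean inequality gives
\[
\gamma_{n,j}=\re^{-h(\sigma)}\frac n{n+1}\left(1+\frac1i\right)^{i/n}\left(1+\frac1j\right)^{j/n}\le\frac{n+2}{n+1}\,\re^{-h(\sigma)}.
\]
Also $s(c)=\prod_{l\ge1}(1+x_l)$, where $x_l=c^2/(4\pi^2l^2)$, $\sum_lx_l=c^2/24$ and $\sum_lx_l^2=c^4/1440$. By $\log(1+x)\ge x/(1+x/2)$ and the Cauchy--Schwarz inequality,
\[
2\log s(c)\ge\frac{2\left(\sum_lx_l\right)^2}{\sum_lx_l(1+x_l/2)}=\frac{c^2/12}{1+c^2/120}=:\lambda .
\]
Now combine \eqref{eq:smaller}, \eqref{eq:absorb}, \eqref{eq:Ybound} and \eqref{eq:super}. Since $(1-m(a))e_1(a)=ae_2(a)/2$ and $iab^2=c^3t^2/n$, this gives
\begin{equation}\label{eq:sum}
\frac{(\Rt Y^2)_n}{2u_n}\le\frac{c^3}{4n}\sum_{1\le j<n/2}\left(1-\frac1i\right)\frac{n+2}{n+1}\,\beta_{n,j}\,t^2\re^{-\lambda t}w(\sigma).
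\end{equation}

Next we replace the sum by an integral. Robbins \cite{Robbins55} showed that $k!=\sqrt{2\pi k}\,(k/\re)^k\re^{\rho_k}$ with $1/(12k+1)<\rho_k<1/(12k)$. Hence
\[
\beta_{n,j}\le(2\pi t)^{-1/2}\re^{-1/(13j^2)}.
\]
Since $n\ge i+1$,
\[
\left(1-\frac1i\right)\frac{n+2}{n+1}\le1-\frac3{i(i+2)}\le\re^{-1/(13i^2)}.
\]
Put $t(x)=x(n-x)/n$ and $\phi(x)=t(x)^{3/2}\re^{-\lambda t(x)}w(x/n)$. Then $\log\phi(x)$ is the sum of $\frac32\log x+\frac32\log(n-x)$ and a convex function. For $k\ge1$, the bound $\log(1-y)\ge4y\log\frac34$ on $[0,\frac14]$ gives
\[
\frac32\int_{-1/2}^{1/2}\log\left(1+\frac xk\right)\rd x=\frac32\int_0^{1/2}\log\left(1-\frac{x^2}{k^2}\right)\rd x\ge\frac{\log(3/4)}{4k^2}\ge-\frac1{13k^2}.
\]
So, by Jensen's inequality,
\[
\int_{j-1/2}^{j+1/2}\phi(x)\,\rd x\ge\exp\left(\int_{j-1/2}^{j+1/2}\log\phi(x)\,\rd x\right)\ge\phi(j)\,\re^{-1/(13j^2)-1/(13i^2)}.
\]
Thus the $j$th summand in \eqref{eq:sum} is at most $(2\pi)^{-1/2}\int_{j-1/2}^{j+1/2}\phi(x)\rd x$. These intervals lie in $[0,n/2]$. Writing $F(y)=y^{3/2}\re^{-y}$, we conclude that
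\begin{equation}\label{eq:integral}
\frac{(\Rt Y^2)_n}{2u_n}\le\frac{c^3}{8\sqrt{2\pi}\,\lambda^{3/2}}\cdot2\int_0^{1/2}F\big(\lambda nx(1-x)\big)\,w(x)\,\rd x .
\end{equation}

The first factor is at most $2.073(1+c^2/120)^{3/2}$, since $12^{3/2}/(8\sqrt{2\pi})<2.073$. We have $F\le F(\frac32)<0.41$, and Appendix \ref{app:int} shows that
\begin{equation}\label{eq:I}
I(y):=2\int_0^{1/2}F\big(4yx(1-x)\big)\,\rd x\le0.345\qquad(y\ge0).
\end{equation}
Finally, $w\le w_1+(w-w_1)_+$, where $(w-w_1)_+$ is convex and vanishes at $\frac14$. The second factor in \eqref{eq:integral} is therefore at most
\[
0.345\,w_1+\frac{0.41}4\left[(w_0-w_1)_++(w_2-w_1)_+\right],
\]
which equals the square bracket in \eqref{eq:A}.
\end{proof}

\subsection{Proof of Theorem \ref{thm:convex}}\label{sec:finish}

We prove \eqref{eq:goal}. By Lemma \ref{lem:large}, only those $n$ with $c=\eps n\le8$ remain. Appendix \ref{app:table} shows that
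\begin{equation}\label{eq:budget}
A(c)+T(c)\le0.987\qquad(0\le c\le8).
\end{equation}
We claim that $\Theta_n\ge H_n\ge0.026\,u_n$ for $1\le n\le8/\eps$. Suppose that this holds for all smaller positive indices, and note that $H_0=0$. Then $\Theta_n\ge H_n$ by \eqref{eq:invert}. By \eqref{eq:Hlower}, Lemmas \ref{lem:T} and \ref{lem:A}, and \eqref{eq:budget},
\[
H_n\ge2\left[1-A(c)-T(c)\right]u_n+\frac{2\eps}{\Pi(c)}\Theta_n\ge0.026\,u_n+\frac{2\eps}{\Pi(c)}H_n .
\]
Since $0<2\eps/\Pi(c)\le T(c)<1$, it follows that $H_n\ge0.026\,u_n$. The claim holds by induction, so \eqref{eq:goal} holds for all $n$, and Lemma \ref{lem:gf} gives the theorem. \qed

\subsection{Proof of Corollary \ref{cor:vacc}}

For $v=0,1,\dots,n-2$, Theorem \ref{thm:convex} gives
\[
g(n,v)-g(n,v+1)=\theta^2\,\E\left[d_{n-\xi_v-1}\right]>0 .
\]
So the successive gains within a household are strictly decreasing. By \eqref{eq:Rstar}, an allocation of $k$ doses reduces $R_\ast$ by $\mu_G/N$ times a sum of $k$ entries of the list $\big(g(n_l,v)\big)_{l,\,0\le v<n_l}$. This sum is at most that of the $k$ largest entries. Because the gains decrease within each household, any choice of $k$ largest entries is an allocation, and these are exactly the allocations produced by the rule in (b). That rule never gives a dose to a household that already has more doses than another household of the same size. This proves (b).

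If $\theta=1$, then $g(n,v)=f(n-v)-f(n-v-1)$. This is a strictly increasing function of the number $n-v$ of unvaccinated members, so (a) follows from (b). \qed

\section{Discussion}\label{sec:disc}

We have shown that the equalizing strategy minimises $R_\ast$ in the Reed--Frost household model. It therefore also brings $R_\ast$ down to one with the fewest doses. The strategy depends on neither $p$ nor $\mu_G$, so a perfect vaccine can be allocated optimally without estimating them.

The result extends to a model in which each individual, if infected, is infectious with probability $\alpha\in(0,1]$ and otherwise makes no contacts. The probability that an outbreak started by one given member reaches another is then $\alpha\E[\pi_{2+\chi_{n-2}}]$, where $\chi_n\sim{\rm Bin}(n,\alpha)$. Hence $f(n)$ is replaced by $n+\alpha^{-1}\E[f(\chi_n)-\chi_n]$, whose second difference is $\alpha\E[d_{\chi_{n-1}+1}]>0$.

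The proof does not cover general infectious periods. Both \eqref{eq:ode} and Lemma \ref{lem:embed} use the fact that an infective avoids $k$ given housemates with probability $(1-p)^k$. Our results also concern $R_\ast$ only. When there is too little vaccine to prevent a major outbreak, minimising the final size is a different problem.

\begin{appendix}

\section{Proof of \eqref{eq:abel}}\label{app:sums}

Both sums are empty for $n=1$, so let $n\ge2$. We use two classical identities of Abel type (Riordan \cite{R68}, Section 1.5):
\[
\sum_{j=1}^{n-1}\binom njj^{j-1}(n-j)^{n-j-1}=2(n-1)n^{n-2},\qquad
\sum_{j=0}^n\binom njj^j(n-j)^{n-j}=n^n\sum_{k=0}^n\alpha_k,
\]
where $\alpha_k=n(n-1)\cdots(n-k+1)/n^k$. The first says that $\sum_{j=1}^{n-1}\beta_{n,j}/t=2(n-1)/n$. By symmetry, this gives the first bound in \eqref{eq:abel}.

The second says that $\sum_{j=1}^{n-1}\beta_{n,j}=\sum_{k\ge2}\alpha_k$. Since $k\alpha_k=n(\alpha_k-\alpha_{k+1})$, we have $\sum_{k\ge2}k\alpha_k=n-1$. With $x=1/n$,
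\[
4\sum_{k\ge2}\alpha_k\le n-1+2\alpha_2+\alpha_3=n\left(1+2x-5x^2+2x^3\right).
\]
The polynomial $2x-5x^2+2x^3$ equals $0$ for $n=2$ and $\frac5{27}$ for $n=3$. For $n\ge4$ it is at most $2x-\frac92x^2\le\frac29$. All three numbers are below $\frac3{13}$, which gives the second bound.

\section{Proof of \eqref{eq:I}}\label{app:int}

Substituting $v=1-2x$ and expanding the exponential gives
\[
I(y)=\int_0^1F\big(y(1-v^2)\big)\,\rd v=\frac{3\pi}{16}\,y^{3/2}\re^{-y}\Lambda(y),
\]
where
\[
\Lambda(y)=\frac{16}{3\pi}\int_0^1(1-v^2)^{3/2}\re^{yv^2}\,\rd v=\sum_{k\ge0}\frac{y^k}{k!}\prod_{l=0}^{k-1}\frac{l+1/2}{l+3}.
\]
The function $\Lambda$ is log-convex, with $\Lambda(0)=1$, $\Lambda(2)<1.517$ and $\Lambda(4)<2.871$. (To check these values, sum the terms with $k\le12$. Each later term is less than a third of its predecessor.) Hence $\Lambda(y)\le\re^{0.21y}$ on $[0,2]$ and $\Lambda(y)\le0.8\,\re^{0.32y}$ on $[2,4]$, because these bounds hold at the endpoints. Since $y^{3/2}\re^{-\alpha y}\le0.41\alpha^{-3/2}$ for $\alpha>0$,
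\[
I(y)\le\frac{3\pi}{16}\cdot0.41\max\left(0.79^{-3/2},\ 0.8\cdot0.68^{-3/2}\right)<0.345\qquad(0\le y\le4).
\]
If $y\ge4$ and $v\le\frac12$, then $y(1-v^2)\ge3$. As $F$ decreases on $[\frac32,\infty)$, it follows that $I(y)\le\frac12(F(3)+0.41)<0.335$ for $y\ge4$.

\section{Proof of \eqref{eq:budget}}\label{app:table}

Table \ref{tab:AT} gives upper bounds at the integers, obtained by substitution in \eqref{eq:w}, \eqref{eq:A} and the definition of $T$. In every row $A\le0.826$ and $A+T\le0.957$. It remains to bound the error of linear interpolation between consecutive integers.

\begin{table}[ht]
\begin{center}
\begin{tabular}{|c|c|c|c|c|c|}
\hline
$c$ & $w_0$ & $w_1$ & $w_2$ & $A(c)$ & $T(c)$\\
\hline
0 & 1.1539 & 1.1539 & 1.1539 & 0.826 & 0\\
1 & 0.9647 & 0.8619 & 0.9343 & 0.662 & 0.258\\
2 & 0.7927 & 0.6755 & 0.8164 & 0.566 & 0.391\\
3 & 0.6484 & 0.5510 & 0.7592 & 0.512 & 0.442\\
4 & 0.5339 & 0.4634 & 0.7400 & 0.489 & 0.442\\
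5 & 0.4459 & 0.3994 & 0.7481 & 0.491 & 0.414\\
6 & 0.3789 & 0.3518 & 0.7800 & 0.517 & 0.374\\
7 & 0.3276 & 0.3161 & 0.8369 & 0.567 & 0.331\\
8 & 0.2877 & 0.2896 & 0.9230 & 0.649 & 0.290\\
\hline
\end{tabular}
\end{center}
\caption{Upper bounds on the functions defined in Section \ref{sec:errors}.}
\label{tab:AT}
\end{table}

The function $m$ is convex, since $x\coth x$ is. So, for fixed $x$, the product $e_1(c)w(x)$ is log-convex in $c$. The factor $1+c^2/120$ is log-convex on $[0,8]$, and sums, products and maxima of log-convex functions are log-convex. Hence $e_1(c)A(c)$ is log-convex on $[0,8]$. Moreover,
\[
(\log e_1)''(c)=(\log s)''(c)=\sum_{l\ge1}\frac{2(4\pi^2l^2-c^2)}{(4\pi^2l^2+c^2)^2}\le\sum_{l\ge1}\frac1{2\pi^2l^2}=\frac1{12},
\]
so $\log A(c)+c^2/24$ is convex. Between consecutive integers, $A$ is therefore at most $\re^{1/96}$ times its linear interpolant. It exceeds that interpolant by at most $0.826(\re^{1/96}-1)<0.009$.

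The polynomial $2(\Pi')^2-\Pi\Pi''$ has positive coefficients, so $1/\Pi$ is convex on $[0,\infty)$. Hence
\[
T''(c)=4(1/\Pi)'(c)+2c\,(1/\Pi)''(c)\ge4(1/\Pi)'(0)=-\frac16,
\]
and $T$ exceeds its linear interpolant by at most $\frac1{48}<0.021$. Altogether, $A+T\le0.957+0.009+0.021=0.987$ on $[0,8]$.

\end{appendix}

\end{document}
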